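# Exponentially accurate Poisson approximation for subcritical contact processes on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshayes and Rolla proved that the clusters of the subcritical nearest-neighbour contact process on $\mathbb Z^d$, started from full occupancy, converge in distribution after rescaling to a marked Poisson process. We prove that the approximation holds in total variation, without rescaling, with an exponentially small error, and jointly at all later times. This is true for all summable invariant infection rates on every countable group, throughout the subcritical phase. We determine, up to a factor $t$, the largest volume in which the genealogical clusters at time $t$ are approximately Poisson. We also identify the scaling limits from arbitrary initial sets for finite-range processes on $\mathbb Z^d$, and prove a Gumbel law for the extinction time that is uniform over finite initial sets.

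## 1. Introduction

### 1.1 Setting

Let $G$ be a countable group with identity $o$. An infected site $x$ recovers at rate $1$ and infects $y\ne x$ at rate $a(x,y)$, where
$$a(gx,gy)=a(x,y),\qquad |a|:=\sum_y a(o,y)<\infty .$$
We assume no symmetry, irreducibility or moment condition. The processes $\eta^A_t$ started from the sets $A\subseteq G$ are all built from one graphical representation, and $\eta^x_t=\eta_t^{\{x\}}$.

The function $m(t)=\mathbb E|\eta^o_t|$ is submultiplicative. Hence $\alpha=-\lim t^{-1}\log m(t)$ exists and $m(t)\ge e^{-\alpha t}$. **We assume throughout that $\alpha>0$.** This is exactly the subcritical phase: for the rates $\lambda a$ it holds if and only if $\lambda<\lambda_c$. See [BG] for $\mathbb Z^d$, and [SS] or [S2, Theorem 1] in general.

A hat marks objects belonging to the reversed rates $\hat a(x,y)=a(y,x)$. We have $\hat m=m$, so $\hat\alpha=\alpha$.

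Let $\Lambda$ be the set of *shapes*, that is, finite nonempty subsets of $G$ modulo left translation. Write $\langle A\rangle$ for the shape of $A$, and $P_t(A,\zeta)=\mathbb P(\langle\eta_t^A\rangle=\zeta)$. We identify each shape with a fixed representative. On $\mathbb Z^d$ we take the one whose lexicographically least point is $0$.

The letter $K$ denotes finite positive constants that may change from line to line. They depend only on $G$, $a$ and the exponents $c,k$ in use.

### 1.2 Previous results

It is known that $e^{\alpha t}P_t(A,\cdot)\to h(A)\nu$, where $h>0$ and $\nu$ is a quasi-stationary distribution on $\Lambda$. This is due to Ferrari, Kesten and Martínez [FKM] in discrete time, to Sturm and Swart [SS] on groups, and to Andjel, Ezanno, Groisman and Rolla [AEGR] on $\mathbb Z^d$. Put
$$\rho=\hat h(\{o\})\Big/\sum_\zeta|\zeta|\,\nu(\zeta).$$

The *$R$-components* of a subset of $\mathbb Z^d$ are obtained by joining points at sup-distance less than $R$. Deshayes and Rolla [DR, Theorem 1.1] considered the nearest-neighbour process started from $\mathbb Z^d$, with $1\ll R_t\ll e^{\alpha t/d}$. They proved that the points $(e^{-\alpha t/d}x,\zeta)$, where $x+\zeta$ runs over the $R_t$-components at time $t$, converge in distribution to a Poisson process of intensity $\rho\,dx\otimes\nu$.

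To my knowledge this is still the strongest result on the spatial law at large times. It gives no rate, and its proof uses the linear speed of propagation and the small boundaries of boxes. Later, Arrejoría, Groisman and Rolla [AGR] proved that $\nu$ is the only quasi-stationary distribution of the same model. See [GRT] for related models.

### 1.3 New results

We first need a rate in the Yaglom limit.

**Proposition 1.** There are a probability $\nu$ on $\Lambda$ under which $|\zeta|$ has all moments, a function $h>0$, and $c>0$, such that for all finite $A\neq\emptyset$ and $t\ge0$,
$$\sum_\zeta\big|e^{\alpha t}P_t(A,\zeta)-h(A)\nu(\zeta)\big|\le K|A|^2e^{-ct}.\tag{1}$$

Let $\gamma\in(0,\alpha]$ be the supremum of those $c\in(0,\alpha)$ for which (1) holds with some $K$.

**Theorem A.** Let $0<c<\gamma$ and $t\ge1$. Take a Poisson process on $G\times\Lambda$ with intensity $\rho e^{-\alpha t}\nu(\zeta)$ at $(x,\zeta)$. For each of its points, start an independent contact process from $x\zeta$. Let $\xi_s$ be the union of these processes at time $s$. Then for every finite $W\subseteq G$,
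$$d_{TV}\Big((\eta^G_{t+s}\cap W)_{s\ge0},\ (\xi_s\cap W)_{s\ge0}\Big)\le K|W|e^{-(\alpha+c)t}.$$
If instead the sites are initially infected independently with probability $p$, the same holds with $\rho$ replaced by $\rho\sum_\beta\hat\nu(\beta)\big(1-(1-p)^{|\beta|}\big)$.

At the scale $|W|\asymp e^{\alpha t}$ of [DR], the error is $O(e^{-ct})$. The bound also covers windows containing exponentially many clusters.

Theorem A comes from a statement about all initial conditions at once. Fix $t$. A *block* is a pair $(B,C)$ of finite nonempty sets such that
$$\eta^x_t=C\ \text{ for }x\in B,\qquad \eta_t^x\cap C=\emptyset\ \text{ for }x\notin B.$$
Distinct blocks have disjoint sets $B$ and disjoint sets $C$. The *future* of a block is $\mathbf C=(\eta^B_{t+s})_{s\ge0}$, and we write $b=(B,\mathbf C)$. A site $x$ is *bad* if $\eta^x_t\ne\emptyset$ and no block has $x\in B$. Let $\Xi^W$ be the point process of those $b$ for which $B$ meets $W$ or $\mathbf C$ ever meets $W$.

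**Theorem B.** Let $t\ge1$ and let $W\subseteq G$ be finite.

**(a)** With probability at least $1-Kt|W|e^{-2\alpha t}$, no bad site lies in $W$ or has a descendant in $W$ at any time $\ge t$.

**(b)** If $\mu$ is the intensity measure of $\Xi^W$, then
$$1-\exp\big(-|W|e^{-2\alpha t}/K\big)\ \le\ d_{TV}\big(\Xi^W,\mathrm{Poisson}(\mu)\big)\ \le\ Kt|W|e^{-2\alpha t}.$$

**(c)** Let $\Pi$ be a Poisson process on $G\times\Lambda\times\Lambda$ with intensity $\rho e^{-\alpha t}\hat\nu(\beta)\nu(\zeta)$ at $(x,\beta,\zeta)$. For $0<c<\gamma$, the two point processes in each item below are within total variation distance $K|W|e^{-(\alpha+c)t}$.

- (i) The points $(\langle B\rangle,\mathbf C)$ given by the blocks, and the points $(\beta,\mathbf C)$ obtained from $\Pi$ by running independent contact processes $\mathbf C$ from the sets $x\zeta$. In both we keep only the points for which $\mathbf C$ ever meets $W$.
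- (ii) The points $(B,\langle C\rangle)$ given by the blocks, and the points $(x\beta,\zeta)$ given by $\Pi$. In both we keep only the points whose first coordinate meets $W$.

Statement (ii) is false for every $c>\gamma$.

Thus the blocks are approximately Poisson when $|W|\ll e^{2\alpha t}/t$, and are not when $|W|\gg e^{2\alpha t}$.

In the language of [DR] we obtain the following. On $\mathbb Z^d$, let $M^A_{t,R}$ be the point process of pairs $(x,\zeta)$ such that $x+\zeta$ is an $R$-component of $\eta_t^A$. Put $\varepsilon(R)=\sum_{\operatorname{diam}\zeta\ge R}|\zeta|\nu(\zeta)$, which tends to $0$ as $R\to\infty$.

**Corollary C.** Let $G=\mathbb Z^d$.

**(a)** Let $0<c<\gamma$ and $t,R\ge1$, and let $W$ be a cube of side at least $R$. On $W\times\Lambda$, the total variation distance between $M^{\mathbb Z^d}_{t,R}$ and the Poisson process of Theorem A is at most
$$K|W|e^{-\alpha t}\big(e^{-ct}+R^de^{-\alpha t}+\varepsilon(R)\big).$$
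If $a$ has finite range, then $\varepsilon(R)\le Ke^{-R/K}$.

**(b)** Let $a$ have finite range, let $1\ll R_t\ll e^{\alpha t/d}$, and let $A_t\subseteq\mathbb Z^d$ be arbitrary. Put
$$\mathfrak m_t=\rho e^{-\alpha t}\sum_x\hat\nu\{\beta:(x+\beta)\cap A_t\ne\emptyset\}\,\delta_{e^{-\alpha t/d}x}.$$
Every sequence of times tending to infinity has a subsequence along which $\mathfrak m_t$ converges vaguely. Whenever $\mathfrak m_t\to\mathfrak m$, the process $M^{A_t}_{t,R_t}$, with space rescaled by $e^{-\alpha t/d}$, converges in distribution to $\mathrm{Poisson}(\mathfrak m\otimes\nu)$.

Part (a), with $|W|\asymp e^{\alpha t}$, contains the theorem of [DR] and extends it to all summable rates.

**Corollary D.** Let $G$ be any countable group.

**(a)** Let $\tau^A$ be the extinction time from a finite set $A\ne\emptyset$. Then $\rho|A|\le h(A)\le K|A|$, and for $0<c<\gamma$,
$$\sup_{u\in\mathbb R}\Big|\mathbb P\big(\alpha\tau^A-\log h(A)\le u\big)-e^{-e^{-u}}\Big|\le K|A|^{-c/\alpha}.$$

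**(b)** The measure $\nu$ is the only quasi-stationary distribution on $\Lambda$.

We do not compute $\gamma$, and we do not decide whether the factor $t$ in Theorem B(b) is needed.

**Method.** To verify that $(B,C)$ is a block, one explores forwards from $B$ and backwards from $C$. This reveals a space-time region of typical size $O(t)$, which no other lineage surviving to time $t$ can touch before that time. An independent contact process has a surviving lineage through this region with probability $O(te^{-\alpha t})$. So conditioning on one block hardly changes the others, and Stein's method applies [BB]. Palm couplings based on stopping sets have been used in stochastic geometry; see [O] and [BSY].

## 2. The graphical representation and resampling

Let $\omega$ be the Poisson process of *marks*: recovery marks at rate $1$ at each site, and arrows from $x$ to $y$ at rate $a(x,y)$. Almost surely the marks have distinct times, and none occurs at any prescribed time.

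An *open path* is a right-continuous step function that jumps only along arrows and meets no recovery mark. We identify a path with the closure of its graph. Then $\eta^A_t$ is the set of endpoints at time $t$ of open paths from $A\times\{0\}$.

We use three standard facts.

- **Duality.** Following open paths backwards in time gives the contact process with rates $\hat a$.
- **Yule bound.** If recoveries are ignored, the number of sites reached from one site in bounded time, forwards or backwards, has all moments. Indeed, it is dominated by a Yule process of rate $|a|$.
- **Mass transport.** If $F\ge0$ and $F(gx,gy)=F(x,y)$ for all $g$, then $\sum_yF(o,y)=\sum_xF(x,o)$.

Fix $t$ and finite sets $B,C$, with $C$ possibly empty. Let $Z^+$ be the closure of the union of all open paths starting in $B\times\{0\}$. Let $Z^-$ be the closure of the union of all open paths ending in $C\times\{t\}$. Put $Z=Z^+\cup Z^-$. Since marks have distinct times, taking closures creates no new connections.

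Let $S=S(\omega)$ be the set of possible marks examined in finding these sets. It consists of the recovery marks located in $Z$, the arrows with tail in $Z^+$, and the arrows with head in $Z^-$. The set $\omega\cap S$ is almost surely finite. Let $\omega'$ be an independent copy of $\omega$, and put
$$\omega^*=(\omega\cap S)\cup(\omega'\setminus S).$$
The next lemma is a form of the strong Markov property for stopping sets.

**Lemma 2.** The configuration $\omega^*$ has the same law as $\omega$. Almost surely:

1. $\omega^*$ and $\omega$ have the same open paths starting in $B\times\{0\}$, and the same open paths ending in $C\times\{t\}$.
2. A path avoiding $Z$ is open in $\omega^*$ if and only if it is open in $\omega'$.
3. An $\omega^*$-open path avoiding $Z^-$, stopped at its first visit to $Z^+$, is open in $\omega'$.

*Proof.* Run the two explorations one mark at a time. Any configuration with distinct mark times that agrees with $\omega$ on $S(\omega)$ produces the same explorations, and hence the same $S$. This gives item 1. It also shows that $\omega\cap S(\omega)$ is the unique finite $\sigma\subseteq\omega$ with $\omega\cap S(\sigma)=\sigma$.

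Sum over such $\sigma$ using the multivariate Mecke formula. For $\Phi\ge0$ we get
$$\mathbb E\,\Phi(\omega\cap S,\omega\setminus S)=\sum_{n\ge0}\frac1{n!}\int \mathbf 1_{\{\sigma\subseteq S(\sigma)\}}\,\mathbb P\big(\omega\cap S(\sigma)=\emptyset\big)\,\mathbb E\,\Phi\big(\sigma,\omega'\setminus S(\sigma)\big)\,d\sigma ,$$
where the integral is over $n$-tuples of marks, with respect to their intensity. So, given $\omega\cap S$, the rest of $\omega$ is a Poisson process off $S$. This proves the equality in law.

Item 2 is immediate. For item 3, a first visit after the starting time is caused by an arrow. Either the path takes this arrow from outside $Z$, in which case it is not in $S$, or the arrow comes from $Z^+$ and lands on the path. In both cases the stopped path uses only arrows of $\omega'$ and meets no recovery mark of $\omega'$. ∎

Taking $C=\emptyset$ couples $(\eta^B,\eta^x)$ with a copy $\tilde\eta^x$ of $\eta^x$ that is independent of $\eta^B$ and satisfies, for all $s$,
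$$\eta^x_s\subseteq\eta^B_s\cup\tilde\eta^x_s,\qquad\quad \eta_s^x\cap\eta^B_s\ne\emptyset\ \Longrightarrow\ \tilde\eta^x_u\cap\eta^B_u\ne\emptyset\text{ for some }u\le s.\tag{2}$$
By induction, $|\eta^A_t|$ is stochastically dominated by a sum of $|A|$ independent copies of $|\eta^o_t|$.

## 3. Proof of Proposition 1

Write $Q_t=e^{\alpha t}P_t$, viewed as a kernel on $\Lambda$, and $V_k(A)=|A|^k$.

**An eigenfunction.** We follow the Laplace transform construction of Swart [S1]. For $\theta<\alpha$ let
$$g_\theta(A)=\int_0^\infty e^{\theta t}\,\mathbb E|\eta_t^A|\,dt\Big/\int_0^\infty e^{\theta t}m(t)\,dt .$$
Then $1\le g_\theta\le V_1$. The denominator diverges as $\theta\uparrow\alpha$, because $m(t)\ge e^{-\alpha t}$. The difference $g_\theta-e^{\theta s}P_sg_\theta$ is the same ratio with the numerator integrated only over $[0,s]$, so it tends to $0$. By dominated convergence, a pointwise subsequential limit $h_0$ satisfies
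$$1\le h_0\le V_1,\qquad Q_sh_0=h_0\quad\text{for all }s.$$

**Moments.** Fix $T$ with $m(T)^2\le\frac14e^{-\alpha T}$, and let $k\ge2$. Expanding the $k$-th power of the dominating sum gives
$$\mathbb E|\eta^A_T|^k\le m(T)^k|A|^k+K|A|^{k-1}.$$
Therefore
$$Q_TV_k\le\tfrac14V_k+KV_{k-1}\le\tfrac12V_k+Kh_0.\tag{3}$$
Iterating, $Q_{nT}V_k\le V_k+2Kh_0$. For $s\le T$ we have $Q_sV_k\le KV_k$, by the Yule bound and Minkowski's inequality. Together with $Q_t1\le h_0$, this gives
$$\mathbb P(\eta_t^A\ne\emptyset)\le|A|e^{-\alpha t},\qquad \mathbb E|\eta^A_t|^k\le K|A|^ke^{-\alpha t}\quad(k\ge1).\tag{4}$$
The case $k=1$ follows from $\mathbb E|\eta^A_t|\le|A|\,\mathbb E|\eta^o_t|^2$.

**Convergence.** We use Harris' ergodic theorem in the following form [HM, Theorem 1.2]. Let $\tilde P$ be a Markov kernel on a countable set, and let $U\ge1$ satisfy $\tilde PU\le\frac12U+K$. Suppose that for some state $x_0$, the probability $\tilde P(\cdot,x_0)$ is bounded away from $0$ on every set $\{U\le R\}$. Then $\tilde P$ has a unique invariant probability $\pi$, and for some $\kappa<1$ and $K'<\infty$,
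$$|\tilde P^nf-\pi(f)|\le K'\kappa^nU\qquad\text{whenever }|f|\le U.$$

Define the Markov kernels $\tilde P_t(A,\zeta)=Q_t(A,\zeta)h_0(\zeta)/h_0(A)$. We apply the theorem to $\tilde P_T$, with $U=V_2/h_0\ge V_1$ and $x_0=\{o\}$. The drift condition is (3). If $|A|\le R$, consider the event that no arrow leaves $A$ by time $T$ and all sites of $A$ but one recover. It shows that
$$\tilde P_T(A,\{o\})\ge R^{-1}e^{-(R|a|+1)T}(1-e^{-T})^R .$$
So the theorem applies. By uniqueness, $\pi$ is invariant for every $\tilde P_s$.

Let $\nu$ be the probability proportional to $\pi/h_0$, and let $h=\pi(1/h_0)\,h_0$. Then $\nu Q_s=\nu$, and in particular $\nu(\{o\})>0$. For $t=nT+s$ with $0\le s<T$, and $|f|\le1$, apply the theorem to $Q_sf/h_0$. This gives
$$|Q_tf-h\,\nu(f)|\le K\kappa^nV_2,$$
which is (1). By Fatou's lemma and (4), $\nu$ has all moments. ∎

## 4. Space-time estimates

Define
$$Y^x_n=\bigcup_{n\le s\le n+1}\eta^x_s,\qquad L^x=\sum_{n\ge0}|Y^x_n|,\qquad H^x_t=\bigcup_{s\ge t}\eta^x_s .$$
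We omit the superscript when $x=o$.

By (4) and the Yule bound, $\mathbb E|Y_n|^k\le Ke^{-\alpha n}$. If $t>n+1$, the probability of survival to time $t$, given the past at time $n+1$, is at most $|Y_n|e^{-\alpha(t-n-1)}$. Hence, for all $n$ and $t$,
$$\mathbb E\big[|Y_n|^k;\ \eta^o_t\ne\emptyset\big]\le Ke^{-\alpha\max(n,t)}.\tag{5}$$
Summing over $n$ with Minkowski's inequality gives
$$\mathbb E|H_t|^k\le Ke^{-\alpha t},\qquad \mathbb E\big[L^2;\ \eta^o_t\ne\emptyset\big]\le K(1+t)^2e^{-\alpha t}.\tag{6}$$

A *cell* is a set $\{z\}\times[u,v]$ with $0\le u\le v\le u+1$. A *long path* is an open path from time $0$ to a time $\ge t$.

**Lemma 3.** The probability that some long path meets a given cell is at most $Ke^{-\alpha t}$.

*Proof.* Use only the arrows in $[u,v]$, ignoring recoveries. Let $X^-$ be the set of sites at time $u$ from which $(z,v)$ can be reached. Let $X^+$ be the set of sites at time $v$ that can be reached from $(z,u)$. By the Yule bound, $\mathbb E|X^-||X^+|\le K$.

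A long path that meets the cell is in $X^-$ at time $u$. If $v\le t$, it is also in $X^+$ at time $v$. The marks in $[0,u]$, $[u,v]$ and $[v,t]$ are independent. So (4) and its dual bound the probability by $e^{-\alpha u}\,\mathbb E|X^-||X^+|\,e^{-\alpha(t-v)}$.

If $v>t$, then $u>t-1$ and the bound $e^{-\alpha u}\,\mathbb E|X^-|$ suffices. ∎

The next lemma says that lineages rarely merge late. For $0\le s\le t$, let
$$\mathcal E_{s,t}=\{\text{there is }x\text{ with }\eta^x_s\ne\eta^o_s\text{ and }\eta_t^x\cap\eta^o_t\ne\emptyset\}.$$

**Lemma 4.** $\ \mathbb E\big[|H_t|^2;\ \mathcal E_{s,t}\big]\le K(1+t)e^{-\alpha(s+t)}$.

*Proof.* Let $\mathcal F_x=\{\eta^x_s\not\subseteq\eta^o_s,\ \eta^x_t\cap\eta^o_t\ne\emptyset\}$. On $\mathcal E_{s,t}$, for some $x$, either $\mathcal F_x$ occurs or the same event with $o$ and $x$ exchanged occurs. By mass transport, the expectation is at most
$$\sum_x\mathbb E\big[|H_t|^2+|H^x_t|^2;\ \mathcal F_x\big].$$

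Use (2) with $B=\{o\}$. On $\mathcal F_x$, the sets $H_t$ and $\tilde H^x_s$ are nonempty, and $H^x_t\subseteq H_t\cup\tilde H^x_s$. So the integrand is at most $5|H_t|^2|\tilde H^x_s|^2$. Moreover, on $\mathcal F_x$ we have $Y_n\cap\tilde Y^x_n\ne\emptyset$ for some integer $n\le t$.

In law, $\tilde\eta^x$ is the translate $x\tilde\eta^o$ of an independent copy of $\eta^o$. At most $|Y_n||\tilde Y_n|$ elements $x$ satisfy $Y_n\cap x\tilde Y_n\ne\emptyset$. The sum is therefore at most
$$5\sum_{n\le t}\mathbb E\big[|H_t|^2|Y_n|\big]\ \mathbb E\big[|H_s|^2|Y_n|\big].$$
By Cauchy–Schwarz, (5) and (6), the two factors are at most $Ke^{-\alpha t}$ and $Ke^{-\alpha s}$. ∎

**Proof of Theorem B(a).** The site $o$ is bad exactly when $\mathcal E_{t,t}$ occurs. By mass transport, the expected number of bad $x$ with $x\in W$ or $H^x_t\cap W\ne\emptyset$ is at most $|W|\,\mathbb E[1+|H_t|;\ \mathcal E_{t,t}]$. Apply Lemma 4. ∎

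## 5. The upper bound in Theorem B(b)

We use the Palm form of Stein's method, which goes back to Barbour and Brown [BB].

**Lemma 5.** If a point process $\Xi$ has finite intensity measure $\mu$, then
$$d_{TV}(\Xi,\mathrm{Poisson}(\mu))\le\sup_{|F|\le1}\Big|\mathbb E\sum_{b\in\Xi}F(b,\Xi-\delta_b)-\int\mathbb EF(b,\Xi)\,\mu(db)\Big|.$$

*Proof.* Let $0\le f\le1$. Given a finite configuration $\chi$, form $\chi^p$ by keeping each point with probability $p$ and adding an independent $\mathrm{Poisson}((1-p)\mu)$ process. Put $F_p(b,\chi)=\mathbb E[f(\chi^p+\delta_b)-f(\chi^p)]$, so that $|F_p|\le1$. Then
$$\frac{d}{dp}\mathbb Ef(\chi^p)=\sum_{b\in\chi}F_p(b,\chi-\delta_b)-\int F_p(b,\chi)\,\mu(db).$$
Set $\chi=\Xi$, take expectations, and integrate over $p\in[0,1]$. ∎

The main observation is the following.

**Lemma 6.** In the setting of Lemma 2, suppose that $(B,C)$ is a block of $\omega$ with future $\mathbf C$, and that no long path of $\omega'$ meets $Z$. Then the blocks of $\omega^*$, with their futures, are exactly those of $\omega'$ together with the one additional block $(B,\mathbf C)$.

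*Proof.* By Lemma 2(1), $(B,C)$ is a block of $\omega^*$ with future $\mathbf C$. Every long path of $\omega'$ avoids $Z$. It is therefore open in $\omega^*$, starts outside $B$, and is outside $C$ at time $t$.

Conversely, consider a long path of $\omega^*$ starting at $x\notin B$. If it met $Z^+$ or $Z^-$ during $[0,t]$, then $(x,0)$ would be connected to $C\times\{t\}$ in $\omega^*$. This is impossible because $(B,C)$ is a block. If it met $Z^+$ after time $t$, Lemma 2(3) would give a long path of $\omega'$ meeting $Z$. So the path avoids $Z$ and is open in $\omega'$.

Thus the long paths of $\omega'$ are exactly the long paths of $\omega^*$ that start outside $B$. Blocks and their futures are determined by the long paths, so the claim follows. ∎

**The size of $Z$.** Let $f(b)\ge0$ be a function of a block and of $\omega$ that is invariant under simultaneous translation of both. Define its sum per site,
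$$\mathbb M[f]=\mathbb E\sum_{b:\,o\in B}\frac{f(b)}{|B|}.$$
Suppose $f(b)=\sum_yg(y,b)$ with $g\ge0$ invariant. Mass transport applied to $F(x,y)=\mathbb E\sum_{b:\,x\in B}g(y,b)/|B|$ gives
$$\mathbb M[f]=\mathbb E\sum_bg(o,b).\tag{7}$$

Let $H(b)\supseteq C$ be the set of sites ever visited by $\mathbf C$, and put $r(b)=|B|+|H(b)|$. By (7) and a union bound over $W$,
$$\mathbb E\sum_{b\in\Xi^W}f(b)\le|W|\,\mathbb M[rf].\tag{8}$$
By definition, $\mathbb M[|H(b)|^k]\le\mathbb E|H_t|^k$. By (7) and duality,
$$\mathbb M[|B|^k]=\mathbb E\sum_{b:\,o\in C}\frac{|B|^k}{|C|}\le\mathbb E|\hat\eta^o_t|^k .$$
So (4) and (6) give
$$\mathbb M[r^k]\le Ke^{-\alpha t}.\tag{9}$$
In particular, $\mu$ is finite.

The set $Z$ of a block is covered by at most $\ell(b)=\sum_{x\in B}L^x+\sum_{y\in C}\hat L^y$ cells. Here $\hat L^y$ is the analogue of $L$ for the dual process run from $(y,t)$ down to time $0$. By Cauchy–Schwarz,
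$$\ell^2/r\le\sum_{x\in B}(L^x)^2+\sum_{y\in C}(\hat L^y)^2 .$$
Hence $\mathbb M[\ell^2/r]\le Kt^2e^{-\alpha t}$, by (7), (6) and the dual of (6). Using Cauchy–Schwarz again,
$$\mathbb M[r\ell]\le\mathbb M[r^3]^{1/2}\,\mathbb M[\ell^2/r]^{1/2}\le Kte^{-\alpha t}.\tag{10}$$

**Conclusion.** For each of the countably many pairs $(B,C)$, let $J_{B,C}(\omega)$ indicate that $(B,C)$ is a block counted in $\Xi^W$. Write $b=b(\omega)$ for this block, and form the corresponding $\omega^*$. By Lemma 2, the difference in Lemma 5 equals
$$\sum_{B,C}\mathbb E\Big[J_{B,C}(\omega)\Big(F\big(b,\Xi^W(\omega^*)-\delta_b\big)-F\big(b,\Xi^W(\omega')\big)\Big)\Big].$$
By Lemma 6, the integrand vanishes unless a long path of $\omega'$ meets $Z$. Given $\omega$, this has probability at most $K\ell(b)e^{-\alpha t}$, by Lemma 3. By (8) and (10), the absolute value of the sum is at most
$$Ke^{-\alpha t}\,|W|\,\mathbb M[r\ell]\le Kt|W|e^{-2\alpha t}.\qquad∎$$

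## 6. The intensity of the blocks

Let $D_t(\beta,\zeta)=\mathbb M\big[\mathbf 1\{\langle B\rangle=\beta,\ \langle C\rangle=\zeta\}\big]$. For $f\ge0$ we have
$$\mathbb E\sum_bf(\langle B\rangle,C)=\sum_{x,\beta,\zeta}D_t(\beta,\zeta)f(\beta,x\zeta),\qquad \mathbb E\sum_bf(B,\langle C\rangle)=\sum_{x,\beta,\zeta}D_t(\beta,\zeta)f(x\beta,\zeta).\tag{11}$$
To see this, let $n_\zeta=|\{x:x\zeta=\zeta\}|\le|\zeta|$. Apply (7) with $g(y,b)=\mathbf 1\{\langle B\rangle=\beta,\ C=y\zeta\}/n_\zeta$. It shows that a given set of shape $\zeta$ is the set $C$ of a block with $\langle B\rangle=\beta$ with probability $n_\zeta D_t(\beta,\zeta)$. That set equals $x\zeta$ for exactly $n_\zeta$ values of $x$. This proves the first identity, and the second is proved in the same way.

**Lemma 7.** For $0<c<\gamma$ and $t\ge1$,
$$\sum_{\beta,\zeta}(|\beta|+|\zeta|)\,\big|e^{\alpha t}D_t(\beta,\zeta)-\rho\,\hat\nu(\beta)\nu(\zeta)\big|\le Ke^{-ct}.$$

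*Proof. Step 1: an approximate evolution equation.* Let $B_t=\{x:\eta^x_t=\eta^o_t\}$, which is finite when $\eta^o_t\ne\emptyset$. Define
$$q_t(B,\zeta)=e^{\alpha t}\,\mathbb P\big(B_t=B,\ \langle\eta^o_t\rangle=\zeta\big),\qquad \|q\|_{(k)}=\sum_{B,\zeta}|\zeta|^k|q(B,\zeta)|.$$
Let $Q_u$ act on the second coordinate. By the Markov property, for $s\le t$,
$$(q_sQ_{t-s})(B,\zeta)=e^{\alpha t}\,\mathbb P\big(B_s=B,\ \langle\eta^o_t\rangle=\zeta\big).$$
We have $B_s\subseteq B_t$. If $\eta^o_t\ne\emptyset$ and $B_s\ne B_t$, then $\mathcal E_{s,t}$ occurs. So Lemma 4 gives
$$\|q_t-q_sQ_{t-s}\|_{(2)}\le K(1+t)e^{-\alpha s}.\tag{12}$$

*Step 2: convergence.* Put $\Delta_0=q_0$ and $\Delta_j=q_j-q_{j-1}Q_1$ for integers $j\ge1$. Then $\|\Delta_j\|_{(2)}\le K(1+j)e^{-\alpha j}$, and
$$q_{\lfloor t\rfloor}Q_{t-\lfloor t\rfloor}=\sum_{j\le t}\Delta_jQ_{t-j}.$$
Let $w(B)=\sum_{j\ge0}\sum_\zeta\Delta_j(B,\zeta)h(\zeta)$. Using (12), (1), $h\le KV_1$ and $c<\alpha$,
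$$\|q_t-w\otimes\nu\|_{(0)}\le Kte^{-\alpha t}+K\sum_{j\le t}\|\Delta_j\|_{(2)}e^{-c(t-j)}+K\sum_{j>t}\|\Delta_j\|_{(2)}\le Ke^{-ct}.$$

Now $|\beta|D_t(\beta,\zeta)$ is the probability that $o\in B$ for a block with shapes $\beta,\zeta$. If $\eta_t^o\ne\emptyset$ and $o$ is not bad, its block is $(B_t,\eta^o_t)$. Also, $o$ is bad with probability at most $Kte^{-2\alpha t}$. With $\bar w(\beta)=|\beta|^{-1}\sum_{\langle B\rangle=\beta}w(B)$, we obtain
$$\sum_{\beta,\zeta}|\beta|\,\big|e^{\alpha t}D_t(\beta,\zeta)-\bar w(\beta)\nu(\zeta)\big|\le Ke^{-ct}.\tag{13}$$

If the weight $|\beta|$ is replaced by $|\zeta|^k$, the sum stays bounded, by (9) and the moments of $\nu$. By Hölder's inequality, with the weight $|\zeta|$ it is at most $Ke^{-c(1-1/k)t}$. Since $c<\gamma$ and $k$ are arbitrary, (13) holds with the weight $|\beta|+|\zeta|$ for every $c<\gamma$.

*Step 3: the limit.* The pair $(B,C)$ is a block exactly when every site of $B$ has descendant set $C$ and every site of $C$ has ancestor set $B$. So time reversal gives $D_t(\beta,\zeta)=\hat D_t(\zeta,\beta)$. By (13) for the rates $\hat a$, the $\ell^1$-limit of $e^{\alpha t}D_t$ also has the form $\hat\nu(\beta)\bar w'(\zeta)$. Summing over $\zeta$ shows that $\bar w=\rho'\hat\nu$ for a constant $\rho'$.

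By (7) and Theorem B(a),
$$\sum_{\beta,\zeta}|\zeta|D_t(\beta,\zeta)=\mathbb P(o\in C\text{ for some block})=\mathbb P(o\in\eta^G_t)+O(te^{-2\alpha t}).$$
By duality and (1), $e^{\alpha t}\mathbb P(o\in\eta^G_t)\to\hat h(\{o\})$. Hence $\rho'=\rho$. ∎

## 7. Completion of the proofs of Theorems A and B

**The lower bound in B(b).** In a $\mathrm{Poisson}(\mu)$ process, the numbers of points with $C=\{x\}$, for $x\in W$, are independent Poisson variables with mean $\sum_\beta D_t(\beta,\{o\})\le1$.

This mean is at least $e^{-\alpha t}/K$. For large $t$ this follows from Lemma 7 and $\rho\,\nu(\{o\})>0$. For bounded $t$, use the event that no mark touches $x$ up to time $t$.

So one of these variables is at least $2$ with probability at least $1-\exp(-|W|e^{-2\alpha t}/K)$. This never happens for $\Xi^W$. ∎

**The bounds in B(c).** In each item, the first process is a function of $\Xi^W$. By B(b), it is within $Kt|W|e^{-2\alpha t}$ of the Poisson process with its own intensity. That intensity is given by (11). For (i) we also use that, given the marks up to time $t$, the future $\mathbf C$ is a contact process started from $C$.

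The distance between two Poisson processes is at most the total variation norm of the difference of their intensities. For (i), mass transport gives
$$\sum_x\mathbb P(\eta^{x\zeta}\text{ ever meets }W)\le|W|\,|\zeta|\,\mathbb E|H_0|\le K|W||\zeta|.$$
For (ii), at most $|W||\beta|$ elements $x$ have $x\beta\cap W\ne\emptyset$. In both cases Lemma 7 bounds the difference of the intensities by $K|W|e^{-(\alpha+c)t}$. Since $c<\alpha$, this term absorbs $Kt|W|e^{-2\alpha t}$. ∎

**Proof of Theorem A.** On the event in B(a), for all $A\subseteq G$ and all $s\ge0$,
$$\eta^A_{t+s}\cap W=\bigcup_{b:\,B\cap A\ne\emptyset}\mathbf C_s\cap W .$$
For $A=G$, apply B(c)(i). If $A$ is a Bernoulli($p$) set independent of $\omega$, then, since the sets $B$ are disjoint, the blocks are kept independently with probabilities $1-(1-p)^{|B|}$. Apply the same thinning to $\Pi$. ∎

**Finite initial sets.** Take $W=A$ in B(a) and B(c)(ii). Up to an error $K|A|e^{-(\alpha+c)t}$ in total variation, we obtain:

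> $(\ast)$ The set $\eta^A_t$ is the disjoint union of the sets $C$ of the blocks with $B\cap A\neq\emptyset$. Their number is Poisson with mean $\theta=h(A)e^{-\alpha t}$, and their shapes are i.i.d. with law $\nu$.

Here B(c)(ii) first gives the mean as $e^{-\alpha t}\rho\sum_\beta\hat\nu(\beta)|A\beta^{-1}|$. Let $t\to\infty$ with $A$ fixed, and compare the survival probability with (1). This shows that
$$h(A)=\rho\sum_\beta\hat\nu(\beta)\,|A\beta^{-1}|\ \ge\ \rho|A|.\tag{14}$$

**Optimality in B(c).** Suppose (ii) holds for some $c\in(0,\alpha)$. Then so does $(\ast)$. Two or more Poisson points occur with probability at most $\theta^2$, so
$$\sum_\zeta|P_t(A,\zeta)-\theta\nu(\zeta)|\le K|A|e^{-(\alpha+c)t}+2\theta^2 .$$
This gives (1) with the same $c$, and hence $c\le\gamma$. This settles the case $\gamma<\alpha$.

It remains to exclude $c>\alpha$. Take $W=\{o\}$. At most one block has $o\in B$, whereas the Poisson process has two such points with probability of order $e^{-2\alpha t}$. ∎

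## 8. Proofs of the corollaries

**Proof of Corollary C(a).** Let $W'=W+[-2R,2R]^d$ in $\mathbb Z^d$, so that $|W'|\le5^d|W|$. Apply B(a) and B(c)(i) to $W'$. We get a coupling in which, except with probability $K|W|e^{-(\alpha+c)t}$, the block sets $C$ meeting $W'$ cover $\eta_t^{\mathbb Z^d}\cap W'$ and coincide with the Poisson sets $x+\zeta$ meeting $W'$.

The expected number of these Poisson sets with diameter at least $R$ is at most $\rho e^{-\alpha t}|W'|\varepsilon(R)$. The expected number of pairs of them at distance less than $R$ is at most
$$\rho^2e^{-2\alpha t}|W'|(2R+1)^d\sum_{\zeta,\zeta'}|\zeta|^2|\zeta'|\,\nu(\zeta)\nu(\zeta')\le K|W|R^de^{-2\alpha t}.$$

Suppose none of these exceptions occurs. Then each block set $C$ meeting $W$ is $R$-connected. All points at distance less than $R$ from it lie in $W'$, and those outside $C$ are healthy. Moreover, $\eta^A_t\cap C$ equals $C$ if $B$ meets $A$, and is empty otherwise. Hence:

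> $(\ast\ast)$ For every $A$, the $R$-components of $\eta_t^A$ meeting $W$ are exactly the block sets $C$ that meet $W$ and have $B\cap A\ne\emptyset$.

Taking $A=\mathbb Z^d$ gives the stated bound.

If $a$ has finite range, comparison with a branching random walk gives
$$\sum_ye^{\|y\|}\,\mathbb P(y\in\eta^0_u)\le e^{Ku}.\tag{15}$$
Together with (1), this gives $\nu(\operatorname{diam}\zeta\ge R)\le K(e^{-cu}+e^{Ku-R/2})$ for all $u\geq0$. Take $u$ to be a small multiple of $R$. Cauchy–Schwarz then gives $\varepsilon(R)\le Ke^{-R/K}$. ∎

**Proof of Corollary C(b).** Write $N=e^{\alpha t/d}$. The measures $\mathfrak m_t$ are dominated by $\rho N^{-d}\sum_x\delta_{x/N}$, so they are vaguely precompact.

Let $f$ be continuous with compact support on $\mathbb R^d\times\Lambda$. Let $W$ be a cube of side $O(N)$ containing every $x$ for which $f(x/N,\cdot)\not\equiv0$. Then $(\ast\ast)$ holds with probability tending to $1$. On that event, the integral of $f$ against the rescaled process is
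$$\sum_{b:\,B\cap A_t\ne\emptyset}f\big(N^{-1}\min C,\ \langle C\rangle\big),$$
where the minimum is lexicographic.

By (15), except with probability $2|W|e^{Kt-t^2}$, no open path from time $0$ to time $t$ with an endpoint in $W$ has displacement more than $t^2$. By (8) and (9), the expected number of blocks in $\Xi^W$ is bounded. Since $f$ is uniformly continuous and $t^2/N\to0$, replacing $\min C$ by $\min B$ changes the sum by $o(1)$ in probability.

By B(c)(ii), the new sum is within total variation distance $o(1)$ of the integral of $f$ against $\mathrm{Poisson}(\mathfrak m_t\otimes\nu)$. This converges in law to the integral of $f$ against $\mathrm{Poisson}(\mathfrak m\otimes\nu)$. ∎

**Proof of Corollary D(a).** The bounds on $h$ follow from (14) and $h_0\le V_1$. We may assume that $|A|$ is large. With $\theta=h(A)e^{-\alpha t}$ and $t\ge1$, statement $(\ast)$ gives
$$|\mathbb P(\tau^A\le t)-e^{-\theta}|\le K|A|e^{-(\alpha+c)t}\le K\theta^{1+c/\alpha}|A|^{-c/\alpha}.$$
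Use this when $\theta\le\log|A|$. At earlier times, both $\mathbb P(\tau^A\le t)$ and $e^{-\theta}$ are at most their values at $\theta=\log|A|$. Those values are at most $|A|^{-1}$ plus the error above. Starting from a slightly larger $c<\gamma$ absorbs the logarithm. ∎

**Proof of Corollary D(b).** As in [AGR], we prove an estimate that is uniform in the initial set and then average it. Fix $\zeta$ and $c\in(0,\gamma)$, and write $\theta=h(A)e^{-\alpha t}$. We claim that as $t\to\infty$, uniformly over finite $A\ne\emptyset$,
$$P_t(A,\zeta)=\theta e^{-\theta}\nu(\zeta)+o\big(\mathbb P(\eta^A_t\ne\emptyset)\big).\tag{16}$$

Let $n_t=\lfloor e^{(\alpha+c/2)t}\rfloor$, and suppose first that $|A|\le n_t$. The error in $(\ast)$ is then at most $Ke^{-ct/2}\min(1,\theta)$. So $\mathbb P(\eta^A_t\ne\emptyset)\ge\frac12\min(1,\theta)$ for large $t$. The case of exactly one block gives the main term in (16).

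If two or more blocks together form a set of shape $\zeta$, then there are $x,x'\in A$ and a site $y$ with
$$y\in\eta^x_t\,\zeta^{-1}\zeta,\qquad y\in\eta^{x'}_t\setminus\eta^x_t .$$
By (2), summed over $x$, $x'$ and $y$, this has probability at most $|A||\zeta|^2m(t)^2=o(\min(1,\theta))$. This proves (16) for $|A|\le n_t$.

If $|A|>n_t$, apply $(\ast)$ to a subset of size $n_t$. It shows that $\mathbb P(|\eta^A_t|>|\zeta|)\to1$ uniformly. Also $\theta e^{-\theta}\to0$ uniformly, so (16) holds in this case too.

Now let $\nu'$ be quasi-stationary. Average (16) over $A\sim\nu'$ and divide by the survival probability. This gives $\nu'(\zeta)=u_t\,\nu(\zeta)+o(1)$, where $u_t$ does not depend on $\zeta$. Taking $\zeta=\{o\}$ shows that $u_t$ converges. So $\nu'$ is a multiple of $\nu$, and therefore equals $\nu$. ∎
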